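\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cd}{\mathcal{C}_d}
\newcommand{\Lp}{\mathcal{L}^+}
\newcommand{\un}{{\underline{n}}}
\newcommand{\bif}{\mathrm{bif}}
\newcommand{\eps}{\varepsilon}

\title[Distribution of postcritically finite polynomials]{Distribution of postcritically finite polynomials: a short proof of the speed of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier and Vigny showed that the degree $d$ polynomials whose critical points are periodic, with distinct prescribed periods, equidistribute toward the bifurcation measure at an exponential rate for $\mathcal C^2$-observables. We give a short proof of their estimate. It compares the connectedness locus with a single polynomial polyhedron, whose components are small by the Schwarz lemma. The transversality needed for this is proved directly, and the theory of hyperbolic components is not used.
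\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among critically marked polynomials of degree $d$, the strongest bifurcations are described by a probability measure $\mu_\bif$, which Bassanelli and Berteloot \cite{BB1} built from DeMarco's bifurcation current \cite{DeM}. It is the equilibrium measure of the connectedness locus \cite{DF}. One can also recover it from the parameters whose critical points are all periodic, and the question is how fast.

In the unicritical family, the convergence goes back to Levin \cite{L1}. Rates were obtained by Favre and Rivera-Letelier \cite{FRL}, by Gauthier and Vigny \cite{GV} and by Okuyama \cite{O2}. For $d\geq3$, Favre and Gauthier \cite{FG} proved the convergence in the full parameter space by arithmetic methods, without a rate. The rate is the main theorem of \cite{GV}. Gauthier, Okuyama and Vigny \cite{GOV} later treated rational maps, through an approximation of the Lyapunov exponent and the parametrization of hyperbolic components by multipliers. Their theorem applies to polynomials too and allows equal periods, but it does not record which critical point has which period, and its error term is slightly larger.

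\subsection*{Statement of the main result}
For $\lambda=(c_1,\ldots,c_{d-2},a)\in\C^{d-1}$, set $c_0:=0$ and let $P_\lambda$ be the polynomial determined by
\[P_\lambda'(z)=\prod_{j=0}^{d-2}(z-c_j),\qquad P_\lambda(0)=a^d .\]
This is the family used in \cite{DF,FG,GV}. Write $\sigma(n):=\sum_{k|n}k$. We prove \cite[Theorem 2]{GV}.\footnote{In the arXiv version of that statement, the range of $j$ is misprinted as $1\le j\le d-1$.}

\begin{Theorem}[Gauthier--Vigny]\label{tm:main}
For each $d\geq3$ there is a constant $C>0$ with the following property. Let $\un=(n_0,\ldots,n_{d-2})$ consist of pairwise distinct positive integers, with $n_0\geq2$. Let $\mu_\un$ be the uniform probability measure on the set of $\lambda\in\C^{d-1}$ such that each $c_j$ has exact period $n_j$ under $P_\lambda$. Then, for all $\varphi\in\mathcal C^2_c(\C^{d-1})$,
\[\left|\int\varphi\,\mu_\un-\int\varphi\,\mu_\bif\right|\leq C\,\eps\,\|\varphi\|_{\mathcal C^2},\qquad\text{where }\ \eps:=\max_{0\leq j\leq d-2}\frac{\sigma(n_j)}{d^{n_j}} .\]
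\end{Theorem}

The proof in \cite{GV} handles the critical points one at a time. It requires two-sided estimates of potentials on unbounded regions of the parameter space, an $L^1$ estimate on algebraic curves derived from a length--area inequality, and a double telescoping sum of mixed currents. It also quotes two rigidity results: Epstein's transversality, and the uniqueness of the center of a hyperbolic component.

Here all critical points are handled at once, and dynamical estimates are made only on the connectedness locus $\Cd$. The support of $\mu_\un$ is the zero set of a polynomial map $F:\C^{d-1}\to\C^{d-1}$. We show that $|F_j|\leq e^{O(\sigma(n_j))}$ on $\Cd$, and that $F$ is an unramified covering over a polydisk of radii $e^{-O(\sigma(n_j))}$, whose preimage lies in $\Cd$. We then shrink these radii by the factors $d^{-n_j}$ and let $K$ be the preimage of the smaller polydisk. This has two effects.
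\begin{itemize}
\item By the Schwarz lemma, the components of $K$ have diameter $O(\eps)$. So the equilibrium measure of $K$ is $O(\eps)$-close to $\mu_\un$.
\item The Green function of $K$ depends only logarithmically on the radii, and is still $O(\eps)$ on $\Cd\supset K$. So the equilibrium measure of $K$ is $O(\eps)$-close to $\mu_\bif$.
\end{itemize}
These two observations replace the three analytic steps listed above. The two rigidity results are replaced by one area computation, Proposition~\ref{prop:trans}.

Several ingredients are borrowed. The map $F$, the scale $e^{-O(\sigma(n_j))}$, the truncation of potentials at that scale and the existence of inverse branches all appear in \cite[\S\S5--6]{GV}. The contraction argument in Lemma~\ref{lm:local} is that of Przytycki \cite[Lemma 1]{P}, first applied to parameter spaces by Okuyama \cite{O1}. Deducing transversality from the contraction of Thurston's push-forward operator \cite{DH} is the method of Tsujii \cite{T}, Epstein \cite{E} and Levin \cite{L2}, and Lemma~\ref{lm:var} is a variant of the computations in \cite{L2,LSS}. We adapt the method to critical relations that hold only approximately. Finally, approximating a Green function by that of a polynomial polyhedron is a classical idea, see for instance \cite{BLL}.

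\subsection*{Structure of the article}
Section~\ref{sec:back} fixes the notation and states the standard facts we quote. Section~\ref{sec:prelim} contains the two dynamical arguments, and Section~\ref{sec:main} the proof of Theorem~\ref{tm:main}.

\section{Background material}\label{sec:back}

Throughout, $d\geq3$ and $m:=d-1$, the index $j$ runs from $0$ to $d-2$, and $\un$ is as in Theorem~\ref{tm:main}. The letter $C$ denotes various constants that depend only on $d$. We write $\D(x,r)$ for an open disk, $\D_r:=\D(0,r)$, and $dd^c:=\frac{i}{\pi}\partial\bar\partial$.

\subsection{The bifurcation measure}
Let $\Lp$ be the class of continuous plurisubharmonic (psh) functions $u$ on $\C^m$ for which $u(\lambda)-\log^+\|\lambda\|$ is bounded. The \emph{connectedness locus} $\Cd$ is the set of $\lambda$ such that all critical orbits of $P_\lambda$ are bounded. By \cite{BH} and \cite[\S6]{DF}, the function
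\[G(\lambda):=\max_j\lim_{k\to\infty}d^{-k}\log^+|P_\lambda^k(c_j)|\]
belongs to $\Lp$, the set $\Cd=\{G=0\}$ is compact, and $\mu_\bif=(dd^cG)^m$ is supported in $\Cd$.

\subsection{Dynatomic polynomials}
Let $\mu$ be the M\"obius function, and set
\[Q_{k,j}(\lambda):=P_\lambda^k(c_j)-c_j,\qquad \Phi_n(\lambda,z):=\prod_{k|n}\bigl(P_\lambda^k(z)-z\bigr)^{\mu(n/k)} .\]
Then $\Phi_n$ is a polynomial, and $\Phi_n(\lambda,c_j)=0$ if and only if $c_j$ has exact period $n$ (see \cite[\S4.1]{S}). Its degree in $z$ is
\[d_n:=\sum_{k|n}\mu(n/k)d^k\geq d^n-\sum_{1\le k<n}d^k\geq \frac{d^n}{2}.\]
We define
\[F=(F_0,\ldots,F_{d-2}):\C^m\to\C^m,\qquad F_j(\lambda):=\Phi_{n_j}(\lambda,c_j).\]
Thus $\mu_\un$ is the uniform measure on $F^{-1}(0)$, and $F^{-1}(0)\subset\Cd$. The next lemma is well known (compare \cite[\S4]{BB2}).

\begin{lemma}\label{lm:growth}
The function $\max_j d_{n_j}^{-1}\log^+|F_j|$ belongs to $\Lp$. In particular, $F$ is proper.
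\end{lemma}

\begin{proof}
The polynomial $P_\lambda(z)=z^d/d+\cdots$ is homogeneous of degree $d$ in $(\lambda,z)$. So the critical values $\gamma_j(\lambda):=P_\lambda(c_j)$ are forms of degree $d$ in $\lambda$, and by induction the leading form of $Q_{k,j}$ is a nonzero multiple of $\gamma_j^{d^{k-1}}$. Hence $F_j$ has degree $d_{n_j}$, and its leading form is a nonzero multiple of a power of $\gamma_j$.

If all the $\gamma_j$ vanish at $\lambda$, every critical point of $P_\lambda$ is a root. Counting multiplicities, $P_\lambda$ has only one root, namely $c_0=0$, so $\lambda=0$. Therefore $\max_j|F_j|^{1/d_{n_j}}$ is comparable to $\|\lambda\|$ near infinity.
\end{proof}

\subsection{Complex analytic tools}
We use three standard facts about the Monge--Amp\`ere operator, for which \cite{K} is a general reference.
\begin{enumerate}
\item[(i)] If $u_1,\ldots,u_m\in\Lp$, then $dd^cu_1\wedge\cdots\wedge dd^cu_m$ is a probability measure.
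\item[(ii)] If $u,v\in\Lp$ and $u\leq v$ on the support of $(dd^cv)^m$, then $u\leq v$ on $\C^m$. This is the domination principle \cite[Lemma 6.5]{BT}.
\item[(iii)] Let $V(w)=\max_jt_j\log^+(|w_j|/s_j)$ with $t_j,s_j>0$. Then $(dd^cV)^m$ is a multiple of the Haar measure on the torus $\{|w_j|=s_j\text{ for all }j\}$. Moreover $(dd^c(V\circ H))^m=H^*(dd^cV)^m$ for every proper holomorphic map $H:\C^m\to\C^m$.
\end{enumerate}

\begin{lemma}\label{lm:compare}
Let $U\in\Lp$ and $\delta>0$. Assume that $(dd^cU)^m$ is supported in $\Cd$ and that $|U|\leq\delta$ on $\Cd$. Then, for all $\varphi\in\mathcal C^2_c(\C^m)$,
\[\left|\int\varphi\,(dd^cU)^m-\int\varphi\,\mu_\bif\right|\leq C\delta\|\varphi\|_{\mathcal C^2}.\]
\end{lemma}

\begin{proof}
We have $|U-G|\leq\delta$ on the supports of both measures, hence on $\C^m$ by (ii). We may take $\varphi$ real and multiply it by a fixed cut-off function equal to $1$ on $\Cd$. Then $\pm dd^c\varphi\leq C\|\varphi\|_{\mathcal C^2}\,\omega$, where $\omega:=\frac12dd^c\log(1+\|\lambda\|^2)$. Integration by parts shows that the difference of the two integrals equals
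\[\sum_{k=0}^{m-1}\int(U-G)\,dd^c\varphi\wedge(dd^cU)^k\wedge(dd^cG)^{m-1-k}.\]
By (i), each term has modulus at most $C\delta\|\varphi\|_{\mathcal C^2}$.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

Since $\Cd$ is compact, there are constants $R\geq1$ and $L\geq25R^2$, depending only on $d$, such that for all $\lambda\in\Cd$
\[|P_\lambda(z)|\geq2|z|\ \text{ if }|z|\geq R,\qquad |P_\lambda'|\leq L\ \text{ on }\D_{R+1}.\]
For such $\lambda$, every bounded orbit lies in $\D_R$, and $P_\lambda^{-1}(\D_R)\subset\D_R$. We set
\[\rho_k:=L^{-3k},\qquad r_j:=L^{-14\sigma(n_j)},\qquad \Delta:=\prod_j\D(0,r_j).\]

\subsection{Close returns of a critical point}

\begin{lemma}\label{lm:local}
Let $\lambda\in\Cd$ and $n\geq1$. Fix $j$ and write $P=P_\lambda$, $c=c_j$ and $Q_k=Q_{k,j}(\lambda)$. Then $|\Phi_n(\lambda,c)|\leq L^{4\sigma(n)}$. If $|\Phi_n(\lambda,c)|<L^{-14\sigma(n)}$, then:
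\begin{enumerate}
\item $|Q_n|\leq L^{-10n}$, and $|Q_k|\geq L^{-4k}$ for every proper divisor $k$ of $n$;
\item $P^n$ maps $\D(c,\rho_n)$ into $\D(c,\rho_n/2)$, and its iterates converge there to an attracting periodic point of exact period $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|z-c|\leq L^{-k}$, an induction on $i\leq k$ gives $|P^i(z)-P^i(c)|\leq L^{i-k}$ and $P^i(z)\in\D_{R+1}$. Hence $|(P^k)'|\leq L^k$ on $\D(c,L^{-k})$. As $(P^k)'(c)=0$, the Schwarz lemma gives $|(P^k)'(z)|\leq L^{2k}|z-c|$ there. In particular,
\begin{equation}\label{eq:contract}
|(P^k)'|\leq1/4\quad\text{on }\overline\D(c,\rho_k).
\end{equation}

Call $c$ \emph{$p$-trapped} if some point $x$ of exact period $p$ satisfies $|x-c|\leq\rho_p/2$. By \eqref{eq:contract}, $P^p$ is then a $\frac14$-contraction of $\overline\D(c,\rho_p)$ into itself, with fixed point $x$. The orbit of $c$ converges to the cycle of $x$, so this happens for at most one $p$.

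If $|Q_k|\leq\rho_k/4$, then $P^k$ maps $\overline\D(c,\rho_k)$ into $\overline\D(c,\rho_k/2)$ by \eqref{eq:contract}. It has a fixed point there, so $c$ is $p$-trapped for some $p|k$. Since also $|Q_k|\leq2R$, we obtain
\begin{equation}\label{eq:far}
L^{-4k}\leq|Q_k|\leq L^{4k}\quad\text{unless $c$ is $p$-trapped for some }p|k.
\end{equation}

Suppose first that $c$ is $p$-trapped for a proper divisor $p$ of $n$. For each multiple $k$ of $p$, write $P^k(z)-z=(z-x)e_k(z)$. As $P^k$ is $\frac14$-Lipschitz on $\overline\D(c,\rho_p)$ and fixes $x$, we have $|e_k(c)+1|\leq1/4$, even if $c=x$. The factors $z-x$ cancel in $\Phi_n$, because $\sum_{p|k|n}\mu(n/k)=0$. Thus
\[\Phi_n(\lambda,c)=\prod_{k|n,\ p|k}e_k(c)^{\mu(n/k)}\prod_{k|n,\ p\nmid k}Q_k^{\mu(n/k)} .\]
With \eqref{eq:far}, this gives $L^{-4\sigma(n)}\leq|\Phi_n(\lambda,c)|\leq L^{4\sigma(n)}$, and there is nothing more to prove.

Otherwise, the bounds \eqref{eq:far} hold for all proper divisors $k$ of $n$. So the ratio of $|\Phi_n(\lambda,c)|$ to $|Q_n|$ lies between $L^{-4(\sigma(n)-n)}$ and $L^{4(\sigma(n)-n)}$. The upper bound and (1) follow. Under the smallness assumption we get $|Q_n|\leq\rho_n/4$. Hence $c$ is $p$-trapped for some $p|n$, necessarily $p=n$, and (2) follows from \eqref{eq:contract}.
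\end{proof}

\subsection{Transversality near the zeros of $F$}\label{sec:trans}
Fix $\lambda$ and write $P=P_\lambda$. Integrals over plane sets are taken with respect to area. The \emph{push-forward} of a rational function $q$ is
\[Tq(z):=\sum_{P(y)=z}\frac{q(y)}{P'(y)^2}.\]
The change of variables $z=P(y)$ gives, for every Borel set $W\subset\C$,
\begin{equation}\label{eq:push}
\int_W|Tq|\leq\int_{P^{-1}(W)}|q| .
\end{equation}
The differential of $Q_{k,j}$ can be expressed through $T$ and the function
\[q_{k,j}(z):=\frac1{z-c_j}+\sum_{i=1}^{k-1}\frac{(P^{k-i})'(P^i(c_j))}{z-P^i(c_j)} .\]

\begin{lemma}\label{lm:var}
Assume that $a\neq0$ and that the $c_j$ are distinct. For each $z$ outside the critical orbits, there is a tangent vector $\xi_z\in\C^m$ at $\lambda$ such that, for all $j$ and all $k\geq1$,
\[DQ_{k,j}(\xi_z)=q_{k,j}(z)-Tq_{k,j}(z)+\frac1{z-P^k(c_j)}-\frac1{z-c_j}.\]
\end{lemma}

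\begin{proof}
Set
\[\eta(x):=\sum_{P(y)=z}\frac1{P'(y)^2(y-x)},\qquad S(x):=\frac1{z-P(x)}-P'(x)\eta(x).\]
Expanding $1/(z-P(x))$ in partial fractions, we find
\[S(x)=\sum_{P(y)=z}\frac{P'(y)-P'(x)}{P'(y)^2(y-x)},\]
so $S$ is a polynomial of degree at most $d-2$. For small $t$, the critical points $c_j(t)$ of $P+tS$ depend holomorphically on $t$, and
\[c_j'(0)=-S'(c_j)/P''(c_j)=\eta(c_j).\]
Conjugate $P+tS$ by the translation that takes $c_0(t)$ to $0$. Since $a\neq0$, the constant term of the result has a holomorphic $d$-th root, equal to $a$ at $t=0$. So the result is $P_{\lambda(t)}$ for a holomorphic curve with $\lambda(0)=\lambda$, and
\[Q_{k,j}(\lambda(t))=(P+tS)^k(c_j(t))-c_j(t).\]

Let $\xi_z:=\lambda'(0)$, $z_i:=P^i(c_j)$ and $b_i:=(P^{k-i})'(z_i)$. Then $b_0=0$, $b_k=1$ and $b_iP'(z_{i-1})=b_{i-1}$. By the chain rule,
\[DQ_{k,j}(\xi_z)=\sum_{i=1}^kb_iS(z_{i-1})-\eta(c_j)=\sum_{i=1}^k\frac{b_i}{z-z_i}-\Bigl(\eta(c_j)+\sum_{i=1}^{k-1}b_i\eta(z_i)\Bigr).\]
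The bracket is $Tq_{k,j}(z)$, which proves the formula.
\end{proof}

\begin{proposition}\label{prop:trans}
If $\lambda\in\Cd$ and $F(\lambda)\in\Delta$, then $DF$ is invertible at $\lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: trapping disks.} Let $B_j:=\D(c_j,\rho_{n_j})$ and $B_j':=\D(c_j,\rho_{n_j}/2)$. By Lemma~\ref{lm:local}, $P^{n_j}(B_j)\subset B_j'$, and the iterates of $P^{n_j}$ converge on $B_j$ to a point $x_j$ of exact period $n_j$. Suppose that $P^k(B_i)$ meets $B_j$ for some $k\geq0$. Iterating $P^{n_in_j}$ and passing to the limit gives $P^k(x_i)=x_j$. As the periods are distinct,
\begin{equation}\label{eq:disjoint}
P^k(B_i)\cap B_j\neq\emptyset\quad\Longrightarrow\quad i=j\ \text{ and }\ n_j|k .
\end{equation}
In particular the $c_j$ are distinct, and $a^d=P(c_0)\neq0$ because $n_0\geq2$. So Lemma~\ref{lm:var} applies. Set
\[W:=\D_R\setminus\bigcup_j\Bigl(B_j'\cup\bigcup_{k\geq1}P^k(B_j)\Bigr).\]
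The removed set is forward invariant, so $P^{-1}(W)\subset W$. By \eqref{eq:disjoint}, the annuli $A_j:=B_j\setminus B_j'$ are pairwise disjoint and contained in $W$. They do not meet $P^{-1}(W)$.

\emph{Step 2: the main term.} Let $q_j:=q_{n_j,j}$ and $q:=\sum_j\alpha_jq_j$, where $\alpha\in\C^m$. By \eqref{eq:disjoint}, $q-\alpha_j/(z-c_j)$ is holomorphic in $B_j$. Hence $\int_{|z-c_j|=r}|q||dz|\geq2\pi|\alpha_j|$ for $0<r<\rho_{n_j}$. Using \eqref{eq:push}, we get
\begin{equation}\label{eq:loss}
\int_W|q-Tq|\geq\int_W|q|-\int_{P^{-1}(W)}|q|\geq\sum_j\int_{A_j}|q|\geq\pi\sum_j|\alpha_j|\rho_{n_j}.
\end{equation}

\emph{Step 3: the error term.} Fix $j$, and write $n=n_j$ and $Q_k=Q_{k,j}$. Near $\lambda$ we have $F_j=u_jQ_n$, where $u_j:=\prod_{k|n,\,k<n}Q_k^{\mu(n/k)}$ is holomorphic and nonzero by Lemma~\ref{lm:local}(1). Evaluating at $\lambda$ from now on, Lemma~\ref{lm:var} gives
\begin{equation}\label{eq:DF}
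u_j^{-1}DF_j(\xi_z)=q_j(z)-Tq_j(z)+E_j(z),
\end{equation}
where
\[E_j(z):=Q_n\cdot\Biggl(\frac1{(z-c_j)(z-P^n(c_j))}+\sum_{k|n,\ k<n}\mu(n/k)\frac{DQ_k(\xi_z)}{Q_k}\Biggr).\]
On $W$ we have $|z-c_j|\geq\rho_n/2$ and $|z-P^n(c_j)|\geq\rho_n/4$, so the first fraction has modulus at most $8L^{6n}$. Next, $\int_{\D_R}|z-x|^{-1}\leq4\pi R$ for $x\in\D_R$, so that $\int_{\D_R}|q_{k,j}|\leq4\pi RL^k$. By \eqref{eq:push}, the same bound holds for $Tq_{k,j}$. Thus $\int_{\D_R}|DQ_k(\xi_z)|\leq16\pi RL^k$ by Lemma~\ref{lm:var}. Lemma~\ref{lm:local}(1) and $L\geq25R^2$ now give
\begin{equation}\label{eq:error}
\int_W|E_j|\leq L^{-10n}\Bigl(8\pi R^2L^{6n}+16\pi R\sum_{k<n}L^{5k}\Bigr)\leq24\pi R^2L^{-4n}<\pi\rho_{n_j}.
\end{equation}

Suppose finally that $\sum_j\alpha_ju_j^{-1}DF_j=0$ at $\lambda$. By \eqref{eq:DF}, we have $q-Tq=-\sum_j\alpha_jE_j$ almost everywhere. Comparing \eqref{eq:loss} with \eqref{eq:error} forces $\alpha=0$.
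\end{proof}

\section{Distribution of postcritically finite hyperbolic polynomials}\label{sec:main}

\subsection{Inverse branches}

\begin{proposition}\label{prop:branches}
Each connected component $\Omega$ of $F^{-1}(\Delta)$ lies in $\Cd$, and $F:\Omega\to\Delta$ is biholomorphic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:growth}, $F:\Omega\to\Delta$ is a proper holomorphic map between domains of $\C^m$, hence is onto. So $\Omega$ contains a zero of $F$, and the closed subset $\Omega\cap\Cd$ of $\Omega$ is nonempty. It is also open. Indeed, at each of its points every critical point is attracted by an attracting cycle in $\C$, by Lemma~\ref{lm:local}(2), and this property survives perturbation. Therefore $\Omega\subset\Cd$. By Proposition~\ref{prop:trans}, $F:\Omega\to\Delta$ is then an unramified covering, and $\Delta$ is simply connected.
\end{proof}

\begin{remark}
A reader willing to quote the two rigidity results used in \cite{GV} can skip \S\ref{sec:trans}. They imply that the hyperbolic component containing $\Omega$ contains only one zero of $F$, and that this zero is simple \cite[\S6]{FG}. So $F:\Omega\to\Delta$ has degree one.
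\end{remark}

\subsection{The rate: proof of Theorem~\ref{tm:main}}
Since $F$ is proper, $F^{-1}(0)$ is finite and nonempty. Let $h_1,\ldots,h_N:\Delta\to\Cd$ be the inverse branches of $F$ given by Proposition~\ref{prop:branches}, so that
\[\mu_\un=\frac1N\sum_{i=1}^N\delta_{h_i(0)} .\]
Put $s_j:=d^{-n_j}r_j$ and
\[U:=\max_j\frac1{d_{n_j}}\log^+\frac{|F_j|}{s_j}.\]
By Lemma~\ref{lm:growth}, $U\in\Lp$. Let $\tau$ be the Haar probability measure on the torus $\{|w_j|=s_j\text{ for all }j\}\subset\Delta$. By (iii), $(dd^cU)^m$ is proportional to $F^*\tau=\sum_i(h_i)_*\tau$, and by (i) it has mass one. Hence
\[(dd^cU)^m=\frac1N\sum_{i=1}^N(h_i)_*\tau ,\]
and this measure is supported in $\Cd$.

We first compare it with $\mu_\un$. For $w$ in the torus, $\zeta\mapsto h_i(\zeta w)$ is holomorphic on the disk $|\zeta|<\min_jd^{n_j}$ and takes values in the bounded set $\Cd$. The Schwarz lemma gives $\|h_i(w)-h_i(0)\|\leq C\max_jd^{-n_j}\leq C\eps$. Therefore
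\begin{equation}\label{eq:one}
\left|\int\varphi\,(dd^cU)^m-\int\varphi\,\mu_\un\right|\leq C\eps\|\varphi\|_{\mathcal C^1}.
\end{equation}

We then compare it with $\mu_\bif$. On $\Cd$, Lemma~\ref{lm:local} gives $|F_j|/s_j\leq(dL^{18})^{\sigma(n_j)}$. Since $d_{n_j}\geq d^{n_j}/2$, it follows that
\[0\leq U\leq2\log(dL^{18})\,\eps\quad\text{on }\Cd .\]
By Lemma~\ref{lm:compare},
\begin{equation}\label{eq:two}
\left|\int\varphi\,(dd^cU)^m-\int\varphi\,\mu_\bif\right|\leq C\eps\|\varphi\|_{\mathcal C^2}.
\end{equation}
Adding \eqref{eq:one} and \eqref{eq:two} proves Theorem~\ref{tm:main}.\qed

\end{document}
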